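\documentclass[aps,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Does charm diffusion slow down at the QCD critical point?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusion of charm in a medium arbitrarily close to the QCD critical point. Charmed hadrons are described by relativistic kinetic theory and are coupled, with back-reaction, to an interacting order parameter and a fluctuating flow field (Model H). We derive upper and lower bounds on the diffusion matrix element $\kappa_{\rm CC}$ that hold at any coupling, charm density and correlation length. In a uniform medium they reduce to the known relaxation time formula. The lower bound stays positive at the critical point, and the time that a charmed hadron spends in a given region stays finite. In the same model, the Kawasaki formula is shown to be an upper bound on the diffusivity of the baryon-like critical mode, which therefore vanishes. Thus, contrary to a recent proposal, charm fluctuations near the critical point are erased faster than baryon fluctuations. Finally, we show that for Poisson production of $\bar N\ll1$ charm pairs per event, the net-charm cumulants obey $|C_4-C_2|\le 6\bar N^2(1+4\bar N)$, whatever the dynamics of the medium.
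\end{abstract}
\maketitle

\section{Introduction}

Heavy-ion collisions at the lower RHIC energies, and those planned at FAIR and NICA, create strongly interacting matter at large baryon chemical potential. In this region, the crossover between hadrons and quark-gluon plasma may turn into a first-order transition at a critical point~\cite{Stephanov}. Near such a point the correlation length $\xi$ grows, and so do the fluctuations of conserved charges. A fluctuation can be observed only if it survives until freeze-out, and for a conserved charge its lifetime is set by diffusion~\cite{Asakawa,Jeon,Shuryak}. Which charge is best suited to the search is therefore partly a question about transport.

When several charges are conserved, Fick's law reads $\Delta\bm J_q=-\sum_{q'}\kappa_{qq'}\nabla\alpha_{q'}$, where $\alpha_q=\mu_q/T$ and $\kappa$ is the diffusion matrix. The relaxation rates of the densities are governed by $\kappa\chi^{-1}$, where $\chi_{qq'}=\partial n_q/\partial\alpha_{q'}$. A small element of $\kappa$ signals slow relaxation only if the corresponding susceptibility is not equally small.

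The matrix for baryon number, electric charge and strangeness was introduced in Ref.~\cite{Greif} and studied further in Refs.~\cite{Fotakis,Das}. In Ref.~\cite{Goswami}, the authors added charm, using the relaxation time approximation (RTA) in a van der Waals hadron resonance gas. They found $\kappa_{\rm CC}$ to be much smaller than the other diagonal elements, and proposed that charm fluctuations survive better and give a cleaner signal of the critical point. They also noted that their calculation does not apply at the critical point itself. More recently, Ref.~\cite{Sahu} computed the three-charge matrix and the diffusivities in the Nambu--Jona-Lasinio model, leaving the critical region for future work. The diffusion of $D$ mesons in dense matter was studied in Ref.~\cite{Marattukalam}.

The closest work on charm in the critical region is that of Akamatsu and Asakawa~\cite{Akamatsu}. For a static, weakly coupled heavy quark, they found that the singular part of the momentum diffusion constant scales as $\xi^{z_d-3-\eta_\phi}$, with $z_d$ the dynamic exponent and $\eta_\phi$ the anomalous dimension. The exponent is close to zero in Model H, the expected dynamic universality class of QCD~\cite{HH,Son}, and close to one in Model B. Finite mass, strong coupling and back-reaction were not included. In statistical physics, D\'emery and Dean~\cite{Demery} computed perturbatively the diffusivity of an overdamped tracer in a Gaussian field. Hairer and Pavliotis~\cite{Hairer} bounded that of an inertial particle in a one-dimensional periodic potential, and Spohn and Yau~\cite{Spohn} proved that the conductivity of lattice gases stays positive near criticality. To our knowledge, no nonperturbative result has been published for a gas of inertial particles coupled to Model H.

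In this work, we extend the calculation of $\kappa_{\rm CC}$ to the critical point. Our main result has the form
\begin{equation*}
\sum_c\frac{c^2}{\rho_c}\;\le\;\kappa_{\rm CC}\;\le\; Z\av{\kappa_0}+\kappa_{\rm adv},
\end{equation*}
where $c$ runs over the charm numbers of the hadrons and $\kappa_0$ is the kinetic-theory coefficient evaluated in the local field. The resistivities $\rho_c$ are explicit static averages that remain finite as $\xi\to\infty$. The constant $Z$ does not depend on $\xi$, and $\kappa_{\rm adv}$ is quadratic in the charm density. We then compare the lifetimes of charm and baryon fluctuations, and bound the effect of the medium on the fourth net-charm cumulant.

Section~\ref{sec:form} defines the model and derives these bounds. Their consequences and limitations are discussed in Section~\ref{sec:results}, and Section~\ref{sec:summary} gives a summary.

\section{Formulation}
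\label{sec:form}

\subsection{Charmed hadrons in a critical medium}

The medium fills a periodic cube of volume $V$. It is described by a conserved order parameter $\phi$, which in QCD is a combination of the baryon and energy densities, and by a transverse flow velocity $\bm u$~\cite{HH,Son}. Both fields contain only Fourier modes with $|\bm q|\le\Lambda$, and $\bm u$ has no uniform mode. The cutoff $\Lambda$ is a physical coarse-graining scale and is kept fixed. We write $A_{\bm q}=\int d^3x\,e^{-i\bm q\cdot\bm x}A(\bm x)$.

A hadron samples the smeared fields $\sigma=K*\phi$ and $\bar{\bm u}=K*\bm u$. The kernel $K\ge0$ is a periodized radial function with unit integral and no modes above $\Lambda$. Hadron $a$ has position $\bm x_a$, momentum $\bm p_a$ and species $i_a$, taken from a finite list. The total energy is
\begin{align}
\cH&=\int d^3x\Big\{\tfrac12(\nabla\phi)^2-\lambda_1\phi+\tfrac12\lambda_2\phi^2+\tfrac14\lambda_4\phi^4+\tfrac12\omega\bm u^2\Big\}+\sum_aE_{i_a}\big(p_a,\sigma(\bm x_a)\big),\label{H}\\
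E_i(p,\sigma)&=\sqrt{p^2+m_i(\sigma)^2}+U_i(\sigma).
\end{align}
Here $\omega$ is the enthalpy density and $\lambda_4>0$. The critical point is reached by tuning $\lambda_1$ and $\lambda_2$. The potentials $U_i$ can include van der Waals shifts of the chemical potentials.

The equations of motion are
\begin{align}
\partial_t\phi+\bm u\cdot\nabla\phi&=\Gamma\nabla^2\frac{\delta\cH}{\delta\phi}+\zeta_\phi,\label{eomphi}\\
\omega(\partial_t\bm u+\bm u\cdot\nabla\bm u)&=\frac{\delta\cH}{\delta\phi}\nabla\phi+\eta\nabla^2\bm u-\sum_aK(\bm x-\bm x_a)\bm F_a+\bm\zeta_u,\label{eomu}\\
\dot{\bm x}_a=\bm v_a=\frac{\partial\cH}{\partial\bm p_a},\qquad
\dot{\bm p}_a&=-\frac{\partial\cH}{\partial\bm x_a}+\bm F_a,\qquad
\bm F_a=-\gamma_{i_a}\{\bm v_a-\bar{\bm u}(\bm x_a)\}+\bm\zeta_a.\label{eomp}
\end{align}
The field equations are projected on the retained modes, and the white noises $\zeta$ obey the fluctuation-dissipation relations. The coefficients $\Gamma$ and $\eta$ are the bare mobility and shear viscosity, and the friction satisfies $0\le\gamma_i\le\gamma_{\max}$. Setting $\bm u=0$ gives Model B.

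In addition, each hadron undergoes collisions $(i,\bm p)\to(i',\bm p')$ at fixed position and fields. Their rates may depend on $\sigma$. They conserve charm, are invariant under rotations and reflections, and obey detailed balance with respect to $f_i^0=g_i\exp\{(\mu_i-E_i)/T\}$. The model covers both usual descriptions of charm. With $\gamma=0$ it is a Boltzmann equation in a background at rest. If the collisions change only the species, it is a Langevin equation in which the fluid takes up the recoil.

We denote the grand canonical average by $\av{\cdots}$, and define local momentum integrals over the species with charm number $c$ as
\begin{equation}
[A]_c=\sum_{i:\,C_i=c}\int\frac{d^3p}{(2\pi)^3}f_i^0A,\qquad [A]=\sum_c[A]_c,\qquad n_c(\sigma)=[1]_c,\qquad n(\sigma)=[1].
\end{equation}
In equilibrium, $\bm u$ is Gaussian and independent of the other variables. For given fields the hadrons are Poisson distributed, so any one-body function $A$ satisfies
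\begin{equation}
\Big\langle\Big|\sum_aA_a\Big|^2\Big\rangle=\int d^3x\,\av{[|A|^2]}+\Big\langle\Big|\int d^3x\,[A]\Big|^2\Big\rangle.\label{poisson}
\end{equation}

Let $\cC$ be the positive linear operator describing collisions and friction at fixed $\sigma$ and $\bm u=0$. Its quadratic form $[y\,\cC y]$ is the sum of $T[\gamma|\nabla_py|^2]$ and a nonnegative collision term. We assume that these microscopic processes have a finite relaxation time $\tau_0$, that is,
\begin{equation}
[y\,\cC y]_c\ge[y^2]_c/\tau_0\qquad\text{whenever }[y]_c=0.\label{gap}
\end{equation}
Nothing is assumed about the relaxation of the critical modes. In the charm-conserving RTA, $\gamma=0$ and $\cC y=(y-[y/\tau]_c/[1/\tau]_c)/\tau_i$. Then $[y\,\cC y]_c=\min_b[(y-b)^2/\tau]_c$, so Eq.~(\ref{gap}) holds with $\tau_0=\max\tau_i$.

The local diffusion coefficients are
\begin{equation}
\kappa_c(\sigma)=[v_1\cC^{-1}v_1]_c,\qquad
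\kappa_0(\sigma)=\sum_cc^2\kappa_c(\sigma)\;\stackrel{\rm RTA}{=}\;\sum_iC_i^2\,\tau_i\int\frac{d^3p}{(2\pi)^3}\frac{v^2}{3}f_i^0 .\label{k0}
\end{equation}
The last expression is the formula of Ref.~\cite{Goswami} for $\kappa_{\rm CC}$ at charm neutrality, with Boltzmann statistics.

\subsection{Variational inequalities}

For a given number of hadrons, the system is a finite-dimensional Markov process. We split its generator as $\mathcal L=\cA+\mathcal S$, where $\cA$ contains the reversible terms of Eqs.~(\ref{eomphi})--(\ref{eomp}). Streaming conserves $\cH$ at fixed fields. Advection, together with the force $(\delta\cH/\delta\phi)\nabla\phi$, conserves $\cH$ at fixed hadron variables. Both preserve phase-space volume, so $\cA$ is antisymmetric in the equilibrium scalar product. The dissipative part $\mathcal S$ is symmetric, and $\cE(h)=-\av{h\,\mathcal Sh}$ is given by
\begin{equation}
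\cE(h)=\Big\langle T\Gamma\!\int\!\Big|\nabla\frac{\delta h}{\delta\phi}\Big|^2+T\eta\!\int\!|\nabla\bm e_h|^2+T\sum_a\gamma_{i_a}\big|\nabla_{p_a}h-(K*\bm e_h)(\bm x_a)\big|^2\Big\rangle+\cE_{\rm coll}(h).\label{dirichlet}
\end{equation}
Here $\bm e_h=\omega^{-1}\delta h/\delta\bm u$, and $\cE_{\rm coll}\ge0$ is the sum of the collision terms of all hadrons.

For a real observable $O$ and $s>0$, we define
\begin{equation}
I_s(O)=\int_0^\infty dt\,e^{-st}\av{O(t)O(0)},\qquad
\cE_s(h)=s\av{h^2}+\cE(h),\qquad
\|O\|_*^2=\sup_h\frac{\av{Oh}^2}{\cE(h)}.
\end{equation}
Every smooth trial function $f$ then gives
\begin{equation}
\frac{\av{fO}^2}{\cE_s(f)+\|\cA f\|_*^2}\;\le\;I_s(O)\;\le\;\cE_s(f)+\|O-\cA f\|_*^2.\label{var}
\end{equation}
These inequalities are known in the theory of non-reversible Markov processes~\cite{LQSY,KLO}, and we recall the derivation. Put $h=(s-\mathcal L)^{-1}O$, $h^\dagger=(s-\mathcal L^\dagger)^{-1}O$ and $h_\pm=(h\pm h^\dagger)/2$. Then $I_s=\av{Oh_+}=\cE_s(h)=\cE_s(h^\dagger)=\cE_s(h_+)+\cE_s(h_-)$. Testing the sum and the difference of the two resolvent equations against $f$ gives
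\begin{equation}
\av{fO}=\cE_s(f,h_+)+\av{h_-\cA f},\qquad 0=\cE_s(f,h_-)+\av{h_+\cA f},
\end{equation}
where $\cE_s(f,h)$ is the associated bilinear form. The Cauchy--Schwarz inequality applied to the first relation yields the lower bound. The second relation gives $I_s=\av{(O-\cA f)h_+}-\cE_s(f,h_-)$, and the same inequality yields the upper bound.

To use Eq.~(\ref{var}), we need the norm $\|\cdot\|_*$ of a one-body sum. Let $r$ satisfy $[r]_c=0$ for every $c$, and put $y=\cC^{-1}r$. Integrating over the momentum and species of each hadron, we obtain
\begin{equation}
\Big\langle h\sum_ar_a\Big\rangle=T\Big\langle\sum_a\gamma\nabla_py_a\cdot\{\nabla_{p_a}h-(K*\bm e_h)(\bm x_a)\}\Big\rangle+\sum_a\cE_{{\rm coll},a}(y_a,h)+T\Big\langle\int\bm g\cdot\bm e_h\Big\rangle,
\end{equation}
where $\bm g(\bm x)=\sum_aK(\bm x-\bm x_a)\gamma\nabla_py_a$. We pair the first two terms with the last two terms of Eq.~(\ref{dirichlet}), and the third with the viscous term. The Cauchy--Schwarz inequality gives
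\begin{equation}
\Big\|\sum_ar_a\Big\|_*^2\le\int d^3x\,\av{[r\,\cC^{-1}r]}+\frac{T}{\eta V}\sum_{\bm q\ne0}\frac{\av{|\bm g_{\bm q}|^2}}{q^2}.
\end{equation}
We evaluate $\av{|\bm g_{\bm q}|^2}$ with Eq.~(\ref{poisson}) and use $T[\gamma^2|\nabla_py|^2]\le\gamma_{\max}[r\,\cC^{-1}r]$. Thus,
\begin{equation}
\Big\|\sum_ar_a\Big\|_*^2\le Z\int d^3x\,\av{[r\,\cC^{-1}r]}+\frac{T}{\eta V}\sum_{\bm q\ne0}\frac{|K_{\bm q}|^2}{q^2}\av{|\bm b_{\bm q}|^2},\qquad \bm b(\bm x)=[\gamma\nabla_p\cC^{-1}r],\label{dual}
\end{equation}
with
\begin{equation}
Z=1+\gamma_{\max}\Theta,\qquad \Theta=\frac{1}{\eta V}\sum_{\bm q\neq0}\frac{|K_{\bm q}|^2}{q^2}.
\end{equation}
The Stokes mobility $\Theta$ is bounded uniformly in $V$ in three dimensions, and is at most $\Lambda/(2\pi^2\eta)$ as $V\to\infty$. By Eq.~(\ref{gap}), $Z[r\,\cC^{-1}r]\le\tau_*[r^2]$, where $\tau_*=Z\tau_0$.

\subsection{Charm diffusion coefficient}
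\label{sec:kappa}

The Green--Kubo relation gives $\kappa_{\rm CC}$ as the $s\to0$ limit of $\kappa_{\rm CC}(s)=I_s(J)/V$. Here $J=\sum_ac_av_{a,1}$ is the charm current in the mean rest frame of the medium. Our bounds hold for every $s$ and $V$, and hence for any limiting value.

For the upper bound, we take $f=0$ in Eq.~(\ref{var}) and $r=cv_1$ in Eq.~(\ref{dual}). By isotropy, $\bm b$ points along the first axis, with component $\tilde n(\sigma)=[c\,\gamma\,\partial_{p_1}\cC^{-1}v_1]$. Writing $S_A(\bm q)=\av{|(A-\av A)_{\bm q}|^2}/V$ for a structure factor, we find
\begin{equation}
\kappa_{\rm CC}(s)\le Z\av{\kappa_0}+\kappa_{\rm adv},\qquad
\kappa_{\rm adv}=\frac{T}{\eta V}\sum_{\bm q\ne0}\frac{|K_{\bm q}|^2}{q^2}S_{\tilde n}(\bm q).\label{upper}
\end{equation}
If the collisions conserve $\bm p$, then $T[\gamma\partial_{p_1}y]=[p_1\cC y]$, and $\tilde n$ equals the local net-charm density $n_C=\sum_ccn_c$. The term $\kappa_{\rm adv}$ describes its advection by the flow.

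For the lower bound, the difficulty is that $\|\cA f\|_*$ generally involves the slow critical modes. We avoid them by choosing a perturbation that carries the same particle flux for every value of the field. In the sector $c$, we define
\begin{equation}
\bm\psi(i,\bm p,\sigma)=\frac{\cC^{-1}\bm v}{\kappa_c(\sigma)},\qquad\text{so that}\qquad [v_k\psi_j]_c=\delta_{jk},\qquad[\psi_1\cC\psi_1]_c=\frac1{\kappa_c}.\label{psi}
\end{equation}
This is the kinetic analogue of the uniform trial current behind Wiener's bound for composite conductors~\cite{Wiener}. Its reversible time derivative is
\begin{equation}
\cA\psi_j=M_{jk}\,\partial_k\sigma+w\,\partial_\sigma\psi_j,\qquad
M_{jk}=v_k\,\partial_\sigma\psi_j-\partial_\sigma E\,\frac{\partial\psi_j}{\partial p_k},\qquad
w=-K*(\bm u\cdot\nabla\phi).\label{Apsi}
\end{equation}
Since $f^0v_k=-T\partial f^0/\partial p_k$, we have $\partial_\sigma(f^0v_k)=\partial(f^0\partial_\sigma E)/\partial p_k$. An integration by parts then gives
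\begin{equation}
[M_{jk}]_c=\partial_\sigma[v_k\psi_j]_c=0.
\end{equation}
Moreover, $[\partial_\sigma\psi_j]_c=0$ because $\bm\psi$ is odd in $\bm p$. Therefore $[\cA\psi_j]_c=0$ for every configuration of the fields, and Eq.~(\ref{dual}) applies to $\cA\psi_j$.

We introduce
\begin{equation}
X_c(\sigma)=[(\partial_\sigma\psi_1)^2]_c,\qquad Y_c(\sigma)=\frac19\sum_{j,k}[M_{jk}^2]_c,\qquad \nu=T\Gamma\int|\nabla K|^2 .
\end{equation}
The two terms of $\cA\psi_1$ have opposite parity in $\bm p$. Isotropy in $\bm p$ and the cubic symmetry of the ensemble thus give
\begin{equation}
\av{[(\cA\psi_1)^2]_c}=\av{w^2X_c+Y_c|\nabla\sigma|^2}.\label{Anorm}
\end{equation}

Now we take $f=\sum_al_{c_a}\psi_1(a)$, with constants $l_c$. This function does not depend on $\bm u$. Correlations between different hadrons drop out of Eq.~(\ref{poisson}) by oddness in $\bm p$, and $[\psi_1^2]_c\le\tau_0/\kappa_c$ by Eq.~(\ref{gap}). Hence,
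\begin{equation}
\frac{\av{fJ}}V=\sum_cc\,l_c,\qquad
\frac{\cE_s(f)}V\le\sum_cl_c^2\Big\langle\frac{1+s\tau_0}{\kappa_c}+\nu X_c\Big\rangle.\label{Ef}
\end{equation}

It remains to estimate the last term of Eq.~(\ref{dual}) for $r=l_c\cA\psi_1$. The tensor $M_{jk}$ is even in $\bm p$ and does not contribute to $\bm b$. So $\bm b$ points along the first axis, with component $w\beta(\sigma)$, where
\begin{equation}
\beta=\sum_cl_c[\gamma\,\partial_{p_1}\cC^{-1}\partial_\sigma\psi_1]_c,\qquad
\beta^2\le\frac{\gamma_{\max}\tau_0}{T}\sum_cl_c^2\,nX_c .
\end{equation}
The inequality follows from the Cauchy--Schwarz inequality and Eq.~(\ref{gap}). From the definition of $w$, we have $(w\beta)_{\bm q}=-\int(\bm u\cdot\nabla\phi)\,K*(\beta e^{-i\bm q\cdot\bm x})$. The convolution is at most $|\beta|_{\max}$ in modulus, and the covariance of $\bm u$ is $T/\omega$ times a projector. Therefore,
\begin{equation}
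\av{|\bm b_{\bm q}|^2}\le V\,\frac T\omega\,|\beta|_{\max}^2\av{|\nabla\phi|^2}.\label{bq}
\end{equation}

Combining Eqs.~(\ref{dual}) and (\ref{Anorm})--(\ref{bq}), we get $\cE_s(f)+\|\cA f\|_*^2\le V(1+s\tau_0)\sum_cl_c^2\rho_c$, where
\begin{equation}
\rho_c=\Big\langle\frac1{\kappa_c}+(\nu+\tau_*w^2)X_c+\tau_*Y_c|\nabla\sigma|^2\Big\rangle+(Z-1)\,\tau_0\frac T\omega(nX_c)_{\max}\av{|\nabla\phi|^2}.\label{rho}
\end{equation}
With the choice $l_c=c/\rho_c$ in Eq.~(\ref{var}), the final result is
\begin{equation}
\frac{1}{1+s\tau_0}\sum_c\frac{c^2}{\rho_c}\;\le\;\kappa_{\rm CC}(s)\;\le\;Z\av{\kappa_0}+\kappa_{\rm adv}.\label{main}
\end{equation}

We now show that $\rho_c$ stays finite at the critical point. We assume that the couplings saturate at large field, so that $n_c^{\pm1}$, $\kappa_c^{\pm1}$, $\partial_\sigma n$, $X_c$ and $Y_c$ are bounded functions of $\sigma$. No smallness is required. In the RTA this holds whenever $m_i$, $U_i$, $\tau_i$ and their first derivatives are bounded, with $m_i$ and $\tau_i$ bounded away from zero. Since
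\begin{equation}
\av{|\nabla\sigma|^2}\le\av{|\nabla\phi|^2},\qquad\av{w^2}\le\frac T\omega\av{|\nabla\phi|^2}\int K^2,
\end{equation}
only $\av{|\nabla\phi|^2}$ has to be controlled.

Integrating out the hadrons adds $-T\int n(\sigma)$ to the free energy of $\phi$. If $\mathcal N$ is the number of modes per unit volume, the equipartition theorem reads
\begin{equation}
\av{|\nabla\phi|^2-\lambda_1\phi+\lambda_2\phi^2+\lambda_4\phi^4-T\sigma\,\partial_\sigma n}=T\mathcal N .
\end{equation}
Using $\av{|\sigma|}\le\av{|\phi|}$, we obtain
\begin{equation}
\av{|\nabla\phi|^2}+\frac{\lambda_4}2\av{\phi^4}\le T\mathcal N+\max_{x\ge0}\Big\{\big(|\lambda_1|+T|\partial_\sigma n|_{\max}\big)x-\lambda_2x^2-\frac{\lambda_4}2x^4\Big\}.\label{equi}
\end{equation}
The right side is bounded uniformly in $V$, and for $(\lambda_1,\lambda_2)$ in any bounded set. Thus the lower bound in Eq.~(\ref{main}) exceeds a positive constant throughout a neighborhood of the critical point, including the point itself.

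\subsection{Lifetime of charm fluctuations}

A transport coefficient describes the longest wavelengths, whereas a measurement counts charge in a finite region. Let $\Omega$ be a ball of radius $R$ and volume $|\Omega|$. Let $P_c(t)$ be the probability that a hadron of charm $c$, found in $\Omega$ at time zero in equilibrium, is in $\Omega$ at time $t$. The same-hadron part of the autocorrelation of the net charm in $\Omega$ is $|\Omega|\sum_cc^2\av{n_c}P_c(t)$. To first order in the charm density, it is the whole autocorrelation. We define the lifetime as
\begin{equation}
t_c(R)=\lim_{s\to0}\limsup_{V\to\infty}\int_0^\infty dt\,e^{-st}P_c(t).
\end{equation}

We tag one hadron and regard the others as part of the medium. Equation~(\ref{var}) still applies, and the average of a one-body function becomes $\int d^3x\,\av{[\cdots]_c}$. Only one hadron contributes to $\bm g$, so Eq.~(\ref{dual}) reduces to $\|r\|_*^2\le\tau_*\int d^3x\,\av{[r^2]_c}$.

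Let $1_\Omega$ be the indicator function of the ball. We put $\theta=1_\Omega-|\Omega|/V$, solve $\nabla^2\Phi=\theta$, and choose
\begin{equation}
O=\frac{\theta(\bm x)}{n_c(\sigma(\bm x))},\qquad f=\bm\psi\cdot\nabla\Phi .
\end{equation}
Then
\begin{equation}
r=\cA f-O=\partial_j\Phi\;\cA\psi_j+\partial_j\partial_k\Phi\,\Big(v_k\psi_j-\frac{\delta_{jk}}{n_c}\Big),
\end{equation}
and $[r]_c=0$ by Eq.~(\ref{psi}). In $\av{[r^2]_c}$, the cross term contains an averaged tensor of rank three, which vanishes by inversion symmetry. The square of the first term is given by Eq.~(\ref{Anorm}). In Fourier space $\partial_j\partial_k\Phi$ becomes $\hat q_j\hat q_k\theta_{\bm q}$, so the square of the second term integrates to $\av{[(v_1\psi_1-1/n_c)^2]_c}\int\theta^2$. This is at most $\av{[v_1^2\psi_1^2]_c}|\Omega|$. The upper bound in Eq.~(\ref{var}) now gives
\begin{equation}
I_s(\theta/n_c)\le\rho_c\Big\{(1+s\tau_0)\int|\nabla\Phi|^2+\ell_c^2|\Omega|\Big\},\qquad
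\ell_c^2=\frac{\tau_*}{\rho_c}\av{[v_1^2\psi_1^2]_c}\le\tau_0\tau_* .
\end{equation}

As $V\to\infty$, $\int|\nabla\Phi|^2$ tends to the Coulomb integral $\int_\Omega\int_\Omega(4\pi|\bm x-\bm x'|)^{-1}=2R^2|\Omega|/5$. In this limit we may also replace $\theta$ by $1_\Omega$. Indeed, $\sqrt{I_s}$ obeys the triangle inequality, and the difference has $I_s\le|\Omega|^2\av{1/n_c}/(sV)$.

Finally, $0\le1_\Omega\le n_c^{\max}1_\Omega/n_c$ holds pointwise, so $I_s(1_\Omega)\le(n_c^{\max})^2I_s(1_\Omega/n_c)$. Since $I_s(1_\Omega)=\av{n_c}|\Omega|\int dt\,e^{-st}P_c$, we arrive at
\begin{equation}
t_c(R)\le\Big(\frac{n_c^{\max}}{\av{n_c}}\Big)^2\frac{2R^2/5+\ell_c^2}{D_c^-},\qquad D_c^-=\frac1{\av{n_c}\rho_c}.\label{life}
\end{equation}
The right side is bounded uniformly in $\xi$. In a uniform medium with $\gamma=0$, its leading term is the exact diffusive value $2R^2/(5D)$, with $D=\kappa_c/n_c$.

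\subsection{Diffusion of the order parameter}

We now treat the baryon-like mode in the same system. For a retained mode $\bm k\ne0$, we take $O=f=\sqrt{2/V}\int\phi\cos(\bm k\cdot\bm x)$ and write $G=S_\phi$. Then $\av{f^2}=G(\bm k)$ and $\cE(f)=T\Gamma k^2$. Since the flow is transverse,
\begin{equation}
\cA f=\int\bm u\cdot\bm a,\qquad\bm a=\sqrt{2/V}\,\phi\,\nabla\cos(\bm k\cdot\bm x).
\end{equation}
Gaussian integration by parts in $\bm u$ gives $\av{h\,\cA f}=T\av{\int\bm a\cdot\bm e_h}$. Only the transverse part of $\bm a$ enters, and
\begin{equation}
\av{|\bm a^\perp_{\bm q}|^2}=\tfrac12k^2\sin^2\vartheta\,\{G(\bm q-\bm k)+G(\bm q+\bm k)\},
\end{equation}
where $\vartheta$ is the angle between $\bm q$ and $\bm k$. Pairing with the viscous term of Eq.~(\ref{dirichlet}), we find $\|\cA f\|_*^2\le(T/\eta V)\sum_{\bm q\neq0}\av{|\bm a^\perp_{\bm q}|^2}/q^2$. By Eq.~(\ref{var}), the lifetime $t_\phi(\bm k)=\lim_{s\to0}I_s(f)/G(\bm k)$ obeys
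\begin{equation}
t_\phi(\bm k)\ge\frac1{k^2D_\phi^+(\bm k)},\qquad
D_\phi^+(\bm k)=\frac{T}{G(\bm k)}\Big\{\Gamma+\frac1\eta\int\frac{d^3q}{(2\pi)^3}\frac{\sin^2\vartheta}{q^2}G(\bm q-\bm k)\Big\}.\label{kaw}
\end{equation}
We have written the mode sum as an integral. This is Kawasaki's mode-coupling expression~\cite{Kawasaki}. With the bare transport coefficients and the exact static structure factor, it is an inequality valid to all orders.

No scaling hypothesis is needed to see that $D_\phi^+$ vanishes. We have $0\le G\le G_{\max}$ and $\int d^3q\,G/(2\pi)^3\le\av{\phi^2}$, which is bounded by Eq.~(\ref{equi}). Under these constraints, the integral of $G/q^2$ is largest when $G=G_{\max}$ on a ball around $q=0$. Therefore,
\begin{equation}
D_\phi^+(\bm k)\le\frac{T}{G(\bm k)}\Big\{\Gamma+\frac{(6\pi^2\av{\phi^2})^{1/3}}{2\pi^2\eta}G_{\max}^{2/3}\Big\}.\label{bath}
\end{equation}
For the modes with $G(\bm k)\ge G_{\max}/2$, this tends to zero at least as fast as $G_{\max}^{-1/3}$ when the susceptibility diverges.

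\subsection{Net-charm cumulants}

Correlations between different charmed hadrons are not covered by Eq.~(\ref{life}), and they can be critical. Their effect on the fourth cumulant can be bounded without any model of the medium.

We assume that the number of $c\bar c$ pairs in a centrality class is Poisson distributed with mean $N_{c\bar c}$, and that only singly charmed hadrons are counted. Each hadron is independently eligible for reconstruction with probability $\varepsilon$, and any further cuts are allowed. The number $N$ of pairs with an eligible member is Poisson distributed with mean $\bar N=\varepsilon(2-\varepsilon)N_{c\bar c}$. A pair contributes $0$ or $\pm1$ to the measured net charm $\Delta$, so $|\Delta|\le N$ in every event.

Let $\mathsf m_k$ be the $k$th moment of $\Delta$, and put $\delta_3=\mathsf m_3-\mathsf m_1$ and $\delta_4=\mathsf m_4-\mathsf m_2$. The functions $x^3-x$ and $x^4-x^2$ are nonnegative and nondecreasing on the nonnegative integers. The Poisson moments thus give
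\begin{equation}
|\mathsf m_1|\le\bar N,\quad \mathsf m_2\le\bar N+\bar N^2,\quad|\delta_3|\le3\bar N^2+\bar N^3,\quad0\le\delta_4\le6\bar N^2+6\bar N^3+\bar N^4.
\end{equation}
The cumulants satisfy the identity
\begin{equation}
C_4-C_2=\delta_4-4\mathsf m_1\delta_3-3\mathsf m_1^2-3\mathsf m_2^2+12\mathsf m_1^2\mathsf m_2-6\mathsf m_1^4.
\end{equation}
For $\bar N\le1/5$ we have $\mathsf m_2<1/4$, so the last four terms have a nonpositive sum. This gives $C_4-C_2\le6\bar N^2+18\bar N^3+5\bar N^4$. Since $\mathsf m_2\ge\mathsf m_1^2$, the last two terms have a nonnegative sum, which gives $C_2-C_4\le6\bar N^2+18\bar N^3+7\bar N^4$. Hence,
\begin{equation}
|C_4-C_2|\le6\bar N^2(1+4\bar N)\qquad(\bar N\le1/5).\label{cum}
\end{equation}
Under the constraint $|\Delta|\le N$ alone, the coefficient $6$ is optimal for both signs. It is approached by $\Delta=\min(N,1)$, and by taking $\Delta=\pm2$ with equal probability when $N=2$ and $\Delta=0$ otherwise. Related baselines were derived in Ref.~\cite{Altsybeev} for independent pair sources. Equation~(\ref{cum}) allows arbitrary correlations between the pairs during the evolution.

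\section{Results and Discussion}
\label{sec:results}

We first compare Eq.~(\ref{main}) with the result of Ref.~\cite{Goswami}. In the RTA, $Z=1$ and $\kappa_{\rm adv}=0$. If the masses, potentials and relaxation times do not depend on the field, then $X_c=Y_c=0$. As $s\to0$, both bounds equal $\kappa_0$, and the earlier formula is recovered. Now let their derivatives with respect to $\sigma$ be of order $g$. Then $X_c$ and $Y_c$ are of order $g^2$, and so is
\begin{equation}
\av{\kappa_c}\av{1/\kappa_c}-1\le\big(|\partial_\sigma\kappa_c|_{\max}/\kappa_c^{\min}\big)^2\av{\sigma^2}.
\end{equation}
It follows that $\kappa_{\rm CC}=\av{\kappa_0}\{1+O(g^2)\}$, with an error uniform in $\xi$. For this element of the matrix, the locally averaged RTA expression therefore remains accurate at weak coupling even at the critical point. At strong coupling, Eq.~(\ref{main}) replaces it.

The small value of $\kappa_{\rm CC}$, however, does not imply slow relaxation. By Eq.~(\ref{poisson}), the charm susceptibility is $\chi_{\rm CC}=\chi_0+S_{n_C}(0)$, with $\chi_0=\sum_cc^2\av{n_c}$. Let us multiply all $f_i^0$ by a fugacity $z\le1$. Then $\kappa_0$ and $\chi_0$ are of order $z$, the $\rho_c$ are of order $1/z$, and $S_{n_C}$ and $\kappa_{\rm adv}$ are of order $z^2$. The off-diagonal charm elements of $\kappa$ and $\chi$ are also of order $z$, so the charm eigenvalue of $\kappa\chi^{-1}$ tends to $D_C=\kappa_{\rm CC}/\chi_{\rm CC}$ as $z\to0$. The rarity of charm cancels in this ratio, as is familiar for heavy quarks away from criticality~\cite{Petreczky}. Equation~(\ref{main}) now gives
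\begin{equation}
D_C\ge\frac{D_-}{1+S_{n_C}(0)/\chi_0},\qquad D_-=\frac1{\chi_0}\sum_c\frac{c^2}{\rho_c},\label{DC}
\end{equation}
where $D_-$ is bounded away from zero uniformly in $z$ and $\xi$. In the dilute limit, $D_C$ lies between two positive constants that do not depend on $\xi$. At finite density, $D_C$ can become small only if $S_{n_C}(0)\gg\chi_0$. This requires the correlations between different charmed hadrons to dominate over their shot noise.

The baryon-like mode behaves in the opposite way. Equation~(\ref{bath}) shows that its diffusivity vanishes at the critical point. To illustrate the rate, we insert the Ornstein--Zernike form $G=T\xi^2/(1+q^2\xi^2)$ in Eq.~(\ref{kaw}), which gives
\begin{equation}
D_\phi^+(0)\le\frac\Gamma{\xi^2}+\frac T{6\pi\eta\xi}.
\end{equation}
Dilute charm then diffuses faster than the critical mode by a factor that grows at least linearly with $\xi$.

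The contrast is stronger in a region of fixed size. The lifetime of $\int_\Omega\phi$ is the average of $t_\phi(\bm k)$ with weight $|(1_\Omega)_{\bm k}|^2G(\bm k)$, and the total weight is at most $|\Omega|^2\av{\phi^2}$. For $\xi\ge\max(R,1/\Lambda)$, we keep only the modes with $k\le1/\xi$. These have $|(1_\Omega)_{\bm k}|^2\ge0.8|\Omega|^2$ and $G\ge T\xi^2/2$, and the integral in Eq.~(\ref{kaw}) is at most $T\xi/(4\pi)$. With the same form of $G$, the lifetime is therefore at least
\begin{equation}
\frac{T\xi}{5\pi^2\av{\phi^2}}\Big(\frac{2\Gamma}{\xi^2}+\frac T{2\pi\eta\xi}\Big)^{-1},
\end{equation}
which grows as $\xi^2$. The charm lifetime in the same region is bounded by Eq.~(\ref{life}). Thus, sufficiently near the critical point, the ordering of lifetimes proposed in Ref.~\cite{Goswami} is reversed.

The content of the charm bound is easiest to see for one nonrelativistic species with constant mass $m$, constant relaxation time $\tau$ and potential $U(\sigma)$. In the RTA, $\bm\psi=\bm p/(Tn_c)$ and the uncoupled diffusivity is $D_0=\tau T/m$. Gaussian momentum integrals give $X_c=(m/T)(U'/T)^2/n_c$ and $Y_c=\frac43(U'/T)^2/n_c$, so that
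\begin{equation}
\frac{D_0}{D_c^-}=\av{e^{-U/T}}\Big\langle e^{U/T}\Big\{1+\frac{U'^2}{T^2}\Big(\tau\nu+\tau^2w^2+\frac43\tau D_0|\nabla\sigma|^2\Big)\Big\}\Big\rangle.\label{NR}
\end{equation}
The exponential factors describe trapping in the wells of the field. The other terms measure how much the potential changes during one relaxation time, through noise, flow and the motion of the hadron. All of them are local averages, and no integral over a slow correlation function appears.

This settles, for spatial diffusion, the cases of finite mass and strong coupling left open in Ref.~\cite{Akamatsu}. If the static result of that work is inserted in the Einstein relation, it gives $D_C\sim1/\xi$ in Model B. In Model H, the outcome depends on the sign of a nearly vanishing exponent. Equation~(\ref{DC}) excludes a vanishing dilute diffusivity in both models, whatever the exponents. There is no contradiction, since $\tau=mD_0/T$ diverges in the static limit at fixed $D_0$, and the bound (\ref{NR}) then becomes empty. The static result cannot be extrapolated to $\xi\to\infty$ at finite mass.

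The remaining route for a critical signal is the correlation between different hadrons. Reference~\cite{Goswami} already noted that the small charm yield at low collision energy makes such a measurement difficult. Equation~(\ref{cum}) shows that the yield also limits the size of the effect. As an example, take $N_{c\bar c}=10^{-3}$ and $\varepsilon=10^{-2}$, and suppose that the acceptance gives $C_2\ge\bar N/10$. The measured ratio then obeys $|C_4/C_2-1|<1.3\times10^{-3}$, however large $\xi$ is and however far the system is from equilibrium. Events with $N\ge2$ make up a fraction of at most $\bar N^2/2\le2\times10^{-10}$. These inputs are illustrative and are not predictions for a particular experiment.

The scope of these results should be kept in mind. The transport bounds are exact within the classical effective theory of Section~\ref{sec:form}, for a medium in equilibrium and without expansion. They rely on a finite microscopic relaxation time and on bounded couplings, which we have assumed and not derived from QCD. At strong coupling the two sides of Eq.~(\ref{main}) need not be close. Moreover, we do not exclude a finite, non-monotonic dependence of $D_C$ on the collision energy. Observables that involve a single pair, such as spectra, flow or the charm balance function, may still respond to the critical region.

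\section{Summary}
\label{sec:summary}

We have extended the charm element of the diffusion matrix to the QCD critical region by coupling a relativistic gas of charmed hadrons to Model H. A trial function with field-independent flux removes the slow modes from the variational estimate. It yields a lower bound on $\kappa_{\rm CC}$ that is uniform in the correlation length, at any coupling and charm density. The corresponding upper bound can become singular only at second order in the density, and the two bounds reproduce the relaxation time formula in a uniform medium. The time spent by a charmed hadron in a finite region remains bounded, while the diffusivity of the baryon-like mode is at most the Kawasaki value and vanishes. The small value of $\kappa_{\rm CC}$ thus reflects the rarity of charm and gives charm fluctuations no protection against diffusion. In addition, when charm pairs are rare and Poisson distributed, the fourth net-charm cumulant equals the second up to terms quadratic in the yield.

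\begin{thebibliography}{99}
\bibitem{Stephanov} M.~A.~Stephanov, K.~Rajagopal and E.~V.~Shuryak, Phys. Rev. Lett. \textbf{81}, 4816 (1998).
\bibitem{Asakawa} M.~Asakawa, U.~W.~Heinz and B.~M\"uller, Phys. Rev. Lett. \textbf{85}, 2072 (2000).
\bibitem{Jeon} S.~Jeon and V.~Koch, Phys. Rev. Lett. \textbf{85}, 2076 (2000).
\bibitem{Shuryak} E.~V.~Shuryak and M.~A.~Stephanov, Phys. Rev. C \textbf{63}, 064903 (2001).
\bibitem{Greif} M.~Greif, J.~A.~Fotakis, G.~S.~Denicol and C.~Greiner, Phys. Rev. Lett. \textbf{120}, 242301 (2018).
\bibitem{Fotakis} J.~A.~Fotakis, M.~Greif, C.~Greiner, G.~S.~Denicol and H.~Niemi, Phys. Rev. D \textbf{101}, 076007 (2020).
\bibitem{Das} A.~Das, H.~Mishra and R.~K.~Mohapatra, Phys. Rev. D \textbf{106}, 014013 (2022).
\bibitem{Goswami} K.~Goswami, K.~K.~Pradhan, D.~Sahu, J.~Dey and R.~Sahoo, arXiv:2409.13255.
\bibitem{Sahu} D.~Sahu, K.~Goswami and R.~Sahoo, arXiv:2610.16829.
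\bibitem{Marattukalam} D.~R.~J.~Marattukalam, M.~Kaur, A.~Kumar and S.~Ghosh, arXiv:2607.14058.
\bibitem{Akamatsu} Y.~Akamatsu and M.~Asakawa, arXiv:2307.09049.
\bibitem{HH} P.~C.~Hohenberg and B.~I.~Halperin, Rev. Mod. Phys. \textbf{49}, 435 (1977).
\bibitem{Son} D.~T.~Son and M.~A.~Stephanov, Phys. Rev. D \textbf{70}, 056001 (2004).
\bibitem{Demery} V.~D\'emery and D.~S.~Dean, arXiv:1104.2402.
\bibitem{Hairer} M.~Hairer and G.~A.~Pavliotis, arXiv:0707.2352.
\bibitem{Spohn} H.~Spohn and H.-T.~Yau, J. Stat. Phys. \textbf{79}, 231 (1995).
\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T.~Yau, Commun. Math. Phys. \textbf{244}, 455 (2004).
\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla, \textit{Fluctuations in Markov Processes} (Springer, Berlin, 2012).
\bibitem{Wiener} O.~Wiener, Abh. Math.-Phys. Kl. K\"onigl. S\"achs. Ges. Wiss. \textbf{32}, 509 (1912).
\bibitem{Kawasaki} K.~Kawasaki, Ann. Phys. (N.Y.) \textbf{61}, 1 (1970).
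\bibitem{Altsybeev} I.~Altsybeev, arXiv:2002.11398.
\bibitem{Petreczky} P.~Petreczky and D.~Teaney, Phys. Rev. D \textbf{73}, 014508 (2006).
\end{thebibliography}
\end{document}
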